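\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Q}{\mathbb{Q}}

\title[Shifted exponentials are almost always composite]{A short conditional proof that shifted exponentials are almost always composite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem of Hooley asks whether $2^n+5$, or more generally $a^n-b$, is composite for almost all $n$. J\"arviniemi and Ter\"av\"ainen proved that it is, assuming GRH and a Brun--Titchmarsh inequality for Kummer extensions. We give a short proof of their theorem from the same assumptions. The idea is to cover only a fixed positive proportion of the exponents at a time, using progressions whose moduli have no small prime factors. Such coverings can be repeated independently, so no asymptotic formula for a second moment is required. The same argument handles prime exponents.
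\end{abstract}

\maketitle

\section{Introduction}

Let $a>1$ and $b$ be integers. The sequence $a^n-b$ grows so quickly that its prime values should be very rare, yet it is hard to show even that the corresponding exponents have density zero. The question goes back to Hooley~\cite{hooleybook}, who treated $2^n-b$ under the generalized Riemann hypothesis (GRH) and a further assumption tailored to the problem. J\"arviniemi and Ter\"av\"ainen~\cite{jt} treated all pairs $(a,b)$, and replaced that assumption by the following one.

\begin{hypothesis}[{\cite[Hypothesis 1.2]{jt}}]\label{hyp}
Fix coprime integers $a,b$ with $|a|,|b|>1$, and let $0<\epsilon'<\epsilon$ be sufficiently small. If $q$ is a prime factor of $m$ with $(\log m)^{\epsilon'}\le q\le m^{\epsilon}$, and if $y\ge m\exp(\sqrt{\log m})$, then
\begin{multline*}
\sum_{r=0}^{q-1}\big|\{p\le y:\ p\equiv 1 \ (\mathrm{mod}\ m),\ ba^{-r}\text{ is a $q$th power modulo }p\}\big|^2\\
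\ll_{\epsilon,\epsilon'}\frac{y^2}{\phi(m)^2(\log y)^2}\max\Big\{\frac1{(\log y)^2},\frac1{q^{\epsilon}}\Big\}.
\end{multline*}
\end{hypothesis}

Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.3]{jt}.

\begin{theorem}\label{thm:main}
Suppose that GRH and Hypothesis~\ref{hyp} hold. Then, for all integers $a>1$ and $b$, the number $a^n-b$ is composite for every $n$ outside a set of natural density zero.
\end{theorem}

A few more lines give two further statements, which are also due to J\"arviniemi and Ter\"av\"ainen.

\begin{theorem}\label{thm:more}
Suppose that GRH and Hypothesis~\ref{hyp} hold, and let $a>1$ and $b$ be integers.
\begin{itemize}
\item[(i)] If $|b|>1$ and $b$ is coprime to $a$, then for each fixed $k$ the number $a^n-b$ has at least $k$ distinct prime factors for almost all $n$.
\item[(ii)] Unless $a=2$ and $b=1$, the number $a^p-b$ is composite for all primes $p$ outside a set of relative density zero.
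\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) is \cite[Theorem 1.7]{jt}. Part (i) is a qualitative form of \cite[Theorem 1.6]{jt}, which gives $\gg\log\log n$ prime factors. We do not recover that rate.
\end{remark}

\subsection{The two assumptions}

We use GRH only for the Dedekind zeta functions of Galois subfields of $\Q(\zeta_n,a^{1/n},b^{1/n})$ with $|b|>1$, where $\zeta_n$ is a primitive $n$th root of unity. These zeta functions are Artin $L$-functions of $\Q(\zeta_{2n},a^{1/n},|b|^{1/n})/\Q$, so they are covered by the form of GRH assumed in~\cite{jt}. Proofs of the Riemann hypothesis for Dedekind zeta functions have recently been announced (see~\cite{erh}). We have not checked them, and we keep GRH as an assumption.

Hypothesis~\ref{hyp} is used once, in Lemma~\ref{lem:spread}, and only when $q^\epsilon\gg(\log y)^2$. For its connection with the pair correlation conjecture, see \cite[Section 8]{jt}.

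\subsection{Relation to earlier work}

The closest work is~\cite{jt}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. From it we take the plan of covering the exponents by progressions and expanding a second moment according to common divisors of the moduli. We also follow it in applying Chebotarev's theorem, Hypothesis~\ref{hyp} or an upper bound sieve, depending on the common divisor.

The new point is to exclude from the moduli all primes up to a power of a logarithm, and to aim only for a positive proportion. This removes the following parts of the original proof:
\begin{itemize}
\item the exact equidistribution of discrete logarithms, obtained by adapting Lenstra's work on Artin's conjecture \cite[Section 4]{jt};
\item the asymptotic evaluation of the second moment \cite[Section 6]{jt};
\item the separate analysis of common divisors with no prime factor of convenient size, which uses a Bombieri--Vinogradov theorem for such numbers and a limit $\epsilon'\to0$ \cite[Lemmas 7.2 and 7.3]{jt}.
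\end{itemize}
No result of~\cite{jt} is used below.

Several other ingredients have precedents. A fixed finite set of primes is excluded from the moduli in \cite[Section 10]{jt}, in order to control $\phi(p-1)$; our requirement that $a$ and $b$ have equal orders comes from the same place. The usefulness of moduli without small prime factors in covering problems is known from work of Filaseta, Ford, Konyagin, Pomerance and Yu~\cite{ffkpy}. The second half of the proof of Lemma~\ref{lem:first} is Hooley's argument for Artin's conjecture~\cite{hooley}. Lemma~\ref{lem:kummer} is known in much greater generality (see~\cite{ps,pst}), but we include a proof.

\section{Notation and standard tools}\label{sec:tools}

We first dispose of the easy cases of Theorem~\ref{thm:main}. If a prime divides both $a$ and $b$, as happens when $b=0$, it divides every $a^n-b$. If $b=\pm1$ and $n$ is neither a prime nor a power of $2$, write $n=qs$ with $q$ an odd prime and $s\ge2$. Then $a^s-b$ is a divisor of $a^n-b$ strictly between $1$ and $a^n-b$. So from now on $a$ and $b$ are coprime and $|b|>1$.

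We assume GRH throughout, and fix one pair $0<\epsilon'<\epsilon\le1/2$ for which Hypothesis~\ref{hyp} holds. Implied constants depend at most on $a,b,\epsilon,\epsilon'$. The letters $p,q$ denote primes, and $\ord_p(c)$ is the multiplicative order of $c$ modulo $p$. The natural density of a periodic set $A\subset\mathbb N$ is written $\Pr(A)$.

Put $K_n:=\Q(\zeta_n,a^{1/n},b^{1/n})$. Recall that for $c=a^ib^j$, a prime $p\nmid abn$ splits completely in $\Q(\zeta_n,c^{1/n})$ exactly when $p\equiv1\pmod n$ and $c$ is an $n$th power modulo $p$.

We use Mertens' estimates and the classical Brun--Titchmarsh inequality freely, and we quote the following standard results.

\begin{lemma}[Chebotarev's theorem under GRH]\label{lem:cheb}
Let $F\subset K_n$ be Galois over $\Q$, and let $y\ge2$. The number of primes $p\le y$ with $p\nmid abn$ that split completely in $F$ is
\[
\frac{\Li(y)}{[F:\Q]}+O\big(\sqrt y\log(ny)\big).
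\]
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 4 and Proposition 6]{serre}, the error is $O(\sqrt y\log(yR[F:\Q]))$, where $R$ is the product of the ramified primes. Here $R\mid abn$ and $[F:\Q]\le n^3$. The error term also absorbs the primes dividing $abn$.
\end{proof}

\begin{lemma}[Sieve estimates]\label{lem:sieve}
The following hold with absolute implied constants.
\begin{itemize}
\item[(i)] Let $\mathcal A\subset\mathbb N$ be finite, let $X>0$, and let $g$ be multiplicative with $0\le g(q)\le\min\{1/2,2/q\}$. Write the number of multiples of $h$ in $\mathcal A$ as $g(h)X+R_h$. For $z,s\ge2$, the number of elements of $\mathcal A$ with no prime factor $\le z$ is
\[
\big(1+O(e^{-s})\big)X\prod_{q\le z}(1-g(q))+O\Big(\sum_{h\le z^s}|R_h|\Big).
\]
\item[(ii)] Let $M\ge4$, and for each $q\le\sqrt M$ choose $\rho(q)\le3$ residue classes modulo $q$. The number of positive integers $m\le M$ lying in none of the chosen classes is
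\[
\ll M\exp\Big(-\sum_{q\le\sqrt M}\frac{\rho(q)}q\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the fundamental lemma of the sieve \cite[Lemma 6.3]{ik}. Part (ii) is Brun's upper bound \cite[Theorem 2.2]{hr}.
\end{proof}

\section{Outline of the argument}

If $a$ and $b$ have the same order $d$ modulo $p$, then $p$ divides $a^n-b$ for all $n$ in one residue class modulo $d$. For large $x$ we collect such classes with $d\le x$, allowing $d$ to have only prime factors larger than a fixed power $z$ of $\log x$. This restriction costs a factor $\log z\asymp\log\log x$, which is the size of $\sum_{p\le x}1/p$. So the sum of $1/d$ over our moduli is still bounded away from zero (Section~\ref{sec:moduli}).

An upper bound for the second moment, with any constant, then shows that the classes cover a proportion $\delta>0$ of the integers, with $\delta$ independent of $x$. Membership in their union depends only on congruences to powers of primes in $(z,x]$. Widely separated values of $x$ therefore give exactly independent events, and $J$ of them leave a proportion at most $(1-\delta)^J$ uncovered (Section~\ref{sec:moment}).

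In the second moment we write two moduli as $km$ and $k'm$. When the cofactors $k,k'$ are large, our assumptions show that the two classes rarely agree modulo $m$ (Section~\ref{sec:large}). When they are small, one application of the sieve shows that there are few such pairs of moduli (Section~\ref{sec:small}).

\section{Construction of the moduli}\label{sec:moduli}

Our primes will have the form $Hd+1$, where $H$ is the constant in the next lemma.

\begin{lemma}\label{lem:kummer}
We have $[K_n:\Q]\gg n^2\phi(n)$. Moreover, there is an even integer $H\ge2$ such that $[K_H(\zeta_{Hh}):K_H]=\phi(Hh)/\phi(H)$ for every $h\ge1$.
\end{lemma}

\begin{proof}
By Kummer theory, $[K_n:\Q]=n^2\phi(n)/E(n)$, where $E(n)$ counts the pairs $0\le i,j<n$ such that $a^ib^j=\alpha^n$ for some $\alpha\in\Q(\zeta_n)$. Take such a pair. Every automorphism $\sigma$ of $\Q(\zeta_n)$ commutes with complex conjugation and fixes $\alpha^n$, so $\sigma(|\alpha|^2)=|\sigma\alpha|^2=|\alpha|^2$. Hence $|\alpha|^2$ is a rational number, and its $n$th power is $a^{2i}b^{2j}$. Fix a prime dividing $a$, with exponent $v$ say. It does not divide $b$, so $n\mid 2vi$, which leaves at most $2v$ values of $i$. The same reasoning applies to $j$. Thus $E(n)\ll1$.

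Since $E$ is bounded and integer-valued, we can choose an even $H$ at which it attains its maximum over the even numbers. The field $K_{Hh}$ is generated over $K_H(\zeta_{Hh})$ by two $h$th roots, so
\[
[K_H(\zeta_{Hh}):K_H]\ge\frac{[K_{Hh}:K_H]}{h^2}=\frac{\phi(Hh)}{\phi(H)}\cdot\frac{E(H)}{E(Hh)}\ge\frac{\phi(Hh)}{\phi(H)}.
\]
The reverse inequality holds because $\zeta_H\in K_H$.
\end{proof}

Let $c=a$, or let $c=ba^{-r}$ for an integer $r$. Then $K_m$ is generated over $\Q(\zeta_m,c^{1/m})$ by one $m$th root, so the latter field has degree $\gg m\phi(m)$. Lemma~\ref{lem:cheb} gives, uniformly in $c$, $m$ and $y\ge2$,
\begin{multline}\label{eq:power}
\big|\{p\le y:\ p\nmid ab,\ p\equiv1\ (\mathrm{mod}\ m),\ c\text{ is an $m$th power modulo }p\}\big|\\
\ll\frac y{m\phi(m)}+\sqrt y\log(my).
\end{multline}

Now let $x$ be sufficiently large, and put
\[
z=z(x):=(\log x)^{2/\epsilon}\ge(\log x)^4,\qquad L:=\log\log x\asymp\log z.
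\]
Call a positive integer \emph{rough} if it has no prime factor $\le z$. A rough $n\le x^2$ has at most $2\log x$ prime factors, and so satisfies
\begin{equation}\label{eq:rough}
\sum_{k\mid n}\frac1k\le\frac n{\phi(n)}\le\Big(1-\frac1z\Big)^{-2\log x}\le2.
\end{equation}
Our set of moduli is
\[
S=S(x):=\{1<d\le x:\ d\text{ is rough},\ p=Hd+1\text{ is prime},\ \ord_p(a)=\ord_p(b)=d\},
\]
where it is understood that $p\nmid ab$. For $d\in S$ and $p=Hd+1$, the numbers $a$ and $b$ generate the same subgroup of the cyclic group $\mathbb F_p^\times$. Hence there is an integer $\ell(d)$, coprime to $d$, such that
\begin{equation}\label{eq:Ad}
A_d:=\{n\in\mathbb N:\ p\mid a^n-b\}=\{n\in\mathbb N:\ n\equiv\ell(d)\ (\mathrm{mod}\ d)\}.
\end{equation}

\begin{lemma}\label{lem:first}
We have $\mu:=\sum_{d\in S}1/d\gg1$.
\end{lemma}

\begin{proof}
Let $y_0:=\exp(\sqrt{\log x})$. It is enough to show that
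\begin{equation}\label{eq:count}
|S\cap[1,y]|\gg\frac y{L\log y}\qquad(y_0\le y\le x),
\end{equation}
because then
\[
\mu\ge\int_{y_0}^x\frac{|S\cap[1,y]|}{y^2}\,dy\gg\frac1L\int_{y_0}^x\frac{dy}{y\log y}=\frac12.
\]

Let $\mathcal A$ be the set of $d\le y$ for which $p=Hd+1$ is prime and $a^d\equiv b^d\equiv1\pmod p$. The multiples of $h$ in $\mathcal A$ correspond to the primes $p\le Hy+1$ with $p\nmid abHh$ that split completely in $K_H(\zeta_{Hh})$. By Lemmas~\ref{lem:cheb} and~\ref{lem:kummer}, for $h\le y^{1/4}$ their number is
\[
g(h)X+O(\sqrt y\log y),\qquad\text{where}\quad g(h):=\frac{\phi(H)}{\phi(Hh)},\quad X:=\frac{\Li(Hy+1)}{[K_H:\Q]}\asymp\frac y{\log y}.
\]
The function $g$ is multiplicative, with $g(q)=1/q$ for $q\mid H$ and $g(q)=1/(q-1)$ otherwise. As $H$ is even, $g(q)\le\min\{1/2,2/q\}$. Apply Lemma~\ref{lem:sieve}(i) with $z^s=y^{1/4}$, noting that $s\gg\sqrt{\log x}/L\to\infty$. The remainder is $O(y^{3/4}\log y)$, so $\mathcal A$ has $\gg y/(L\log y)$ rough elements.

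Suppose that a rough $d>1$ lies in $\mathcal A$ but not in $S$. Then $\ord_p(c)\mid d/q$ for some $c\in\{a,b\}$ and some prime $q\mid d$, necessarily with $q>z$. In particular, $p\equiv1\pmod q$ and $c$ is a $q$th power modulo $p$. Following Hooley~\cite{hooley}, we put $y_1:=\sqrt y/(\log y)^3$ and $y_2:=\sqrt y\log y$, and count these primes $p$ in three ranges.
\begin{itemize}
\item By \eqref{eq:power}, the range $z<q\le y_1$ accounts for
\[
\ll\sum_{z<q\le y_1}\Big(\frac y{q^2}+\sqrt y\log y\Big)\ll\frac yz+\frac y{(\log y)^2}\ll\frac y{(\log y)^2}.
\]
\item By Brun--Titchmarsh and Mertens, the range $y_1<q\le y_2$ accounts for
\[
\ll\frac y{\log y}\sum_{y_1<q\le y_2}\frac1q\ll\frac{yL}{(\log y)^2}.
\]
\item If $q>y_2$, then $p$ divides the nonzero integer $\prod_{1\le i\le\sqrt y/\log y}(c^i-1)$. This integer has size $\exp(O(y/(\log y)^2))$, and hence $O(y/(\log y)^2)$ prime factors.
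\end{itemize}
The total is $O(yL/(\log y)^2)$. This is $o(y/(L\log y))$ since $\log y\ge\sqrt{\log x}$, and \eqref{eq:count} follows.
\end{proof}

\section{The second moment argument}\label{sec:moment}

Let $d,d'\in S$, and write $d=km$ and $d'=k'm$ with $m=\gcd(d,d')$. Then $\Pr(A_d\cap A_{d'})$ equals $1/(mkk')$ if $\ell(d)\equiv\ell(d')\pmod m$, and is zero otherwise. Set
\[
S_{m,r}:=\{k\in\mathbb N:\ km\in S,\ \ell(km)\equiv r\ (\mathrm{mod}\ m)\}.
\]
Dropping the condition $\gcd(k,k')=1$, we obtain
\begin{equation}\label{eq:expand}
\sum_{d,d'\in S}\Pr(A_d\cap A_{d'})\le\sum_{m\ge1}\frac1m\sum_{r=0}^{m-1}\Big(\sum_{k\in S_{m,r}}\frac1k\Big)^2.
\end{equation}
The term $m=1$ equals $\mu^2$. Every other nonzero term has $m$ in the set $\mathcal M$ of rough numbers in $(z,x]$. For $m\in\mathcal M$ we cut the sum over $k$ at
\[
T(m):=\begin{cases}\exp(\sqrt{\log m})&\text{if $m$ has a prime factor $\le m^\epsilon$ (\emph{first kind})},\\
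m^4&\text{otherwise (\emph{second kind})}.\end{cases}
\]
The sets $S_{m,0},\dots,S_{m,m-1}$ are disjoint, so \eqref{eq:expand} is at most $\mu^2+2\Sigma_1+2\Sigma_2$, where
\[
\Sigma_1:=\sum_{m\in\mathcal M}\frac1m\sum_{r=0}^{m-1}\Big(\sum_{\substack{k>T(m)\\k\in S_{m,r}}}\frac1k\Big)^2,\qquad
\Sigma_2:=\sum_{m\in\mathcal M}\frac1m\Big(\sum_{\substack{k\le T(m)\\km\in S}}\frac1k\Big)^2.
\]
Sections~\ref{sec:large} and~\ref{sec:small} establish the bounds
\begin{equation}\label{eq:goal}
\Sigma_1\ll1\qquad\text{and}\qquad\Sigma_2\ll\mu+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given \eqref{eq:goal}]
Let $U(x):=\bigcup_{d\in S(x)}A_d$. Since $\mu\gg1$, the sum \eqref{eq:expand} is $O(\mu^2)$. Applying Cauchy--Schwarz to the function $\sum_{d\in S}1_{A_d}$, which is supported on $U(x)$, we get
\begin{equation}\label{eq:cs}
\Pr(U(x))\ge\frac{\big(\sum_{d\in S}\Pr(A_d)\big)^2}{\sum_{d,d'\in S}\Pr(A_d\cap A_{d'})}\ge\delta
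\end{equation}
for all large $x$, where $\delta>0$ does not depend on $x$.

The set $U(x)$ has a period composed of primes in $(z(x),x]$. Choose large numbers $x_1<x_2<\cdots$ with $z(x_{i+1})>x_i$, and put $U_i:=U(x_i)$. These sets have pairwise coprime periods, so they are mutually independent by the Chinese remainder theorem. Therefore
\[
\Pr(U_1\cup\dots\cup U_J)\ge1-(1-\delta)^J.
\]
For $n$ in this union, \eqref{eq:Ad} shows that $a^n-b$ has a prime factor at most $Hx_J+1$, so it is composite once $n$ is large. Thus the $n$ for which $a^n-b$ is not composite have upper density at most $(1-\delta)^J$. Now let $J\to\infty$.
\end{proof}

\section{Contribution of large cofactors}\label{sec:large}

Write $N_{m,r}(t):=|S_{m,r}\cap[1,t]|$. The cutoff $T(m)$ was chosen so that the same estimate holds beyond it for both kinds of $m$.

\begin{lemma}\label{lem:spread}
If $m\in\mathcal M$ and $T(m)\le t\le2x/m$, then
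\[
\sum_{r=0}^{m-1}N_{m,r}(t)^2\ll\frac{t^2}{(\log mt)^4}.
\]
\end{lemma}

\begin{proof}
Put $y:=Hmt+1$. Then $\log y\asymp\log mt\ll\log x$, and $y/\phi(m)\ll t$ by \eqref{eq:rough}. Each $k\le t$ with $km\in S$ gives a different prime $p=Hkm+1\le y$. This prime is $1$ modulo $m$, and satisfies
\begin{equation}\label{eq:log}
ba^{-r}\equiv a^{\ell(km)-r}\pmod p\qquad\text{for every integer }r.
\end{equation}

Suppose that $m$ has a prime factor $q\le m^\epsilon$. As $q>z$, we have $q\ge(\log m)^{\epsilon'}$ and $q^\epsilon\ge(\log x)^2\gg(\log y)^2$. Sorting the $k$ by $\ell(km)$ modulo $q$, instead of modulo $m$, merges classes and so can only increase the sum of the squares of their sizes. If $\ell(km)\equiv r\pmod q$, then $ba^{-r}$ is a $q$th power modulo $p$ by \eqref{eq:log}. Since $y\ge m\exp(\sqrt{\log m})$, Hypothesis~\ref{hyp} gives
\[
\sum_{r=0}^{m-1}N_{m,r}(t)^2\ll\frac{y^2}{\phi(m)^2(\log y)^4}\ll\frac{t^2}{(\log mt)^4}.
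\]

If $m$ has no such prime factor, then $t\ge m^4$. By \eqref{eq:log} and \eqref{eq:power},
\[
N_{m,r}(t)\ll\frac tm+\sqrt{mt}\,\log t\ll\frac tm,
\]
because $\sqrt{mt}\le t^{5/8}$ and $t/m\ge t^{3/4}$. The sum of squares is therefore $\ll t^2/m$, which suffices as $m>z\ge(\log x)^4$.
\end{proof}

Put $t_i:=2^iT(m)$. The $k\in S_{m,r}\cap(t_{i-1},t_i]$ contribute at most $2N_{m,r}(t_i)/t_i$ to the sum of $1/k$, and there are none unless $t_i\le2x/m$. The triangle inequality in $\mathbb R^m$ and Lemma~\ref{lem:spread} give
\[
\bigg(\sum_{r=0}^{m-1}\Big(\sum_{\substack{k>T(m)\\k\in S_{m,r}}}\frac1k\Big)^2\bigg)^{1/2}\ll\sum_{i\ge1}\frac1{(i+\log m)^2}\le\frac1{\log m}.
\]
Hence $\Sigma_1\ll\sum_{m\ge2}1/(m(\log m)^2)\ll1$, which is the first bound in \eqref{eq:goal}.

\section{Contribution of small cofactors}\label{sec:small}

Expand the square in $\Sigma_2$ as a sum over $k$ and $k'$. By \eqref{eq:rough}, the terms with $k=k'$ contribute at most
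\[
\sum_{d\in S}\frac1d\sum_{k\mid d}\frac1k\le2\mu.
\]

For the remaining terms, consider the $m\in\mathcal M$ of one kind in an interval $(M/e,M]$, where $M=e^j$ and $j$ is an integer with $\log z<j\le1+\log x$. Put
\[
(u,V):=\begin{cases}(2,\ e^{\sqrt j})&\text{for the first kind},\\(e^{\epsilon(j-1)},\ e^{4j})&\text{for the second kind}.\end{cases}
\]
In both cases $2\le u\le\sqrt M$, the number $m$ has no prime factor $\le u$, and
\begin{equation}\label{eq:uV}
T(m)\le V,\qquad(\log V)^2\ll j\log u.
\end{equation}

Fix distinct rough numbers $k,k'\le x$. We count those of our $m$ for which $km,k'm\in S$. For them, $Hkm+1$ and $Hk'm+1$ are primes exceeding $\sqrt M$. So, modulo each $q\le\sqrt M$ with $q\nmid Hkk'$, the number $m$ avoids the nonzero classes $-(Hk)^{-1}$ and $-(Hk')^{-1}$, and it also avoids the class $0$ if $q\le u$. This makes
\[
\rho(q)=2+1_{q\le u}-1_{q\mid k-k'}
\]
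classes. For $q\mid Hkk'$ we take $\rho(q)=0$; the reciprocals of these primes have bounded sum by \eqref{eq:rough}. By Lemma~\ref{lem:sieve}(ii) and Mertens, the number of such $m$ is
\[
\ll\frac M{j^2\log u}\cdot\frac{|k-k'|}{\phi(|k-k'|)}\ll\frac{ML}{j^2\log u},
\]
where we used the standard bound $n/\phi(n)\ll\log\log x$ for $n\le x$.

Each of these $m$ has weight $1/(mkk')\ll1/(Mkk')$ in $\Sigma_2$, and
\[
\sum_{\substack{k\le V\\k\text{ rough}}}\frac1k\le\prod_{z<q\le V}\Big(1-\frac1q\Big)^{-1}\ll1+\frac{\log V}L.
\]
By \eqref{eq:uV}, the terms under consideration therefore contribute
\[
\ll\frac L{j^2\log u}\Big(1+\frac{(\log V)^2}{L^2}\Big)\ll\frac L{j^2}+\frac1{Lj}.
\]
Summing over both kinds and over $\log z<j\le1+\log x$, we conclude that
\[
\Sigma_2\ll\mu+\frac L{\log z}+\frac{\log\log x}L\ll\mu+1.
\]
This is the second bound in \eqref{eq:goal}, and the proof of Theorem~\ref{thm:main} is complete.

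\section{Almost primes and prime exponents}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
(i) The sets $S(x_i)\subset(z(x_i),x_i]$ of Section~\ref{sec:moment} are disjoint. So if $n$ lies in $k$ of the sets $U_i$, then $a^n-b$ has at least $k$ distinct prime factors. Divide $U_1,\dots,U_{kJ}$ into $k$ groups of $J$ sets. The $n$ that miss every set of some group have density at most $k(1-\delta)^J$, which tends to $0$ as $J\to\infty$.

(ii) If $a$ and $b$ have a common prime factor, we argue as in Section~\ref{sec:tools}. If $b=\pm1$ and $p$ is odd, then $a-b$ is a proper divisor of $a^p-b$, and it exceeds $1$ unless $a=2$ and $b=1$.

In the remaining cases, let $\Pr'(A)$ be the relative density in the primes of a periodic set $A$. By the prime number theorem for progressions, this is the proportion of the reduced classes modulo the period that lie in $A$. Sets with pairwise coprime periods are therefore independent for $\Pr'$ too. Since $\ell(d)$ is coprime to $d$, we have $\Pr'(A_d)=1/\phi(d)\ge\Pr(A_d)$. Applying \eqref{eq:rough} to $\lcm(d,d')$ gives $\Pr'(A_d\cap A_{d'})\le2\Pr(A_d\cap A_{d'})$. Hence \eqref{eq:cs} holds for $\Pr'$ with $\delta/2$ in place of $\delta$, and the proof ends as in Section~\ref{sec:moment}.
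\end{proof}

\end{document}
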